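\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}

\title{Localizations at a compactly topologized space:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Prze\'zdziecki's theorem that
the localization at a space $Z$ exists, and is an $f$-localization,
when $Z$ is a homotopy retract of a compactly topologized space. The
proof also shows that $f$ can be taken to be a wedge of maps between
countable spaces, however large $Z$ is. It follows that there are at
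most $2^{2^{\aleph_0}}$ such localizations.

\medskip
\noindent{\it AMS classification:} 55P60; 55P65

\noindent{\it Key words:} homotopical localization, cohomological
localization, $f$-localization, pure subobject
\end{abstract}

\section{Introduction}

A localization of spaces can be prescribed by a map $f$ that it should
invert or by a space $Z$ that it should leave unchanged. Localizations
of the first kind always exist, by the work of Bousfield
\cite{bousfield_factorization} and Farjoun \cite{farjoun}. For the
second kind one has to invert all maps that $\map_*(-,Z)$ takes to
equivalences, and these form a proper class. Cohomological
localizations are the best known instance of the problem; see $2.6$ of
\cite{bousfield_spaces} for its early history.

Large cardinal axioms remove the difficulty. Casacuberta, Scevenels and
Smith \cite{css} used Vop\v{e}nka's principle. Cohomological
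localizations were later obtained from a proper class of supercompact
cardinals \cite{bcmr} and from the weak Vop\v{e}nka principle
\cite{cg}; the last paper records their existence in ZFC as open.
Without such axioms, Prze\'zdziecki \cite[Section 5]{prz} showed that
the localization at $Z$ exists, and is an $f$-localization, if $Z$ is a
homotopy retract of a space $\overline Z$ for which the sets
$[X,\overline Z]$ carry natural compact topologies. His is the only
earlier proof known to us. It uses a homotopy lifting criterion for
$Z$-equivalences, a model category of maps, compact objects in its
homotopy category, a computation of the components of a homotopy
limit, and three successive cardinality estimates which depend on
$\overline Z$.

Here we prove the same theorem (Theorem \ref{thm_main}) without these
tools. The proof rests on two facts. First, a map into $Z$ extends from
a subspace to the whole space as soon as it extends over any finitely
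many further simplices (Lemma \ref{lem_extension}). Second, every space
is covered by countable subspaces onto which any finitely many further
simplices can be retracted (Lemma \ref{lem_countable}). Together they
show that a $Z$-equivalence restricts to a $Z$-equivalence on each of
these subspaces. As the second fact does not involve $Z$, we get a
sharper conclusion than in \cite{prz}: the $Z$-equivalences between
\emph{countable} spaces generate all the others.

The ingredients have precedents. The plan of detecting extensions on
finite subobjects in order to find a generating set comes from
\cite{prz}, and Lemma \ref{lem_extension} is the counterpart for spaces
of the first lemma of Section 5 there, with a different proof. The use
of compact topologies to pass from finite to infinite complexes goes
back to Sullivan \cite[Section 3]{sullivan}; see also Adams
\cite{adams}. The extension property itself is a simplicial form of the
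equational compactness of Mycielski \cite{mycielski} and W\k{e}glorz
\cite{weglorz}, and enlarging a partial solution step by step is a
standard device in that subject. Lemma \ref{lem_countable} is the usual
L\"owenheim--Skolem construction of small pure subobjects (compare
\cite[Chapter 2]{ar}). Eklof and Trlifaj \cite{et} combined small pure
submodules with pure-injectivity in their work on kernels of Ext, and
our argument is an unstable analogue of theirs. The induction which ends
the proof is Bousfield's \cite[Section 11]{bousfield_homology}. None of
these results is assumed below. The proof of Theorem \ref{thm_main}
quotes only the existence of $f$-localizations and basic facts about
Kan fibrations.

Sections \ref{sec_localizations} and \ref{sec_criterion} contain
definitions and standard material. The proof occupies sections
\ref{sec_topologized} and \ref{sec_main}, and section
\ref{sec_applications} lists some consequences.

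A \emph{space} is a pointed simplicial set, a \emph{subspace} is a
simplicial subset containing the basepoint, and maps and homotopies are
pointed. A space is \emph{finite} or \emph{countable} if its set of
nondegenerate simplices is. We write $[X,Y]$ for the morphisms in the
pointed homotopy category $Ho_*$. Compact topologies are assumed
Hausdorff. We work in ZFC.

\section{Localizations}\label{sec_localizations}

In this section we fix the terminology, following \cite{prz}, and
state the existence theorem for $f$-localizations.

A \emph{localization} is a functor $L:Ho_*\to Ho_*$ with a natural map
$\eta_X:X\to LX$ such that $\eta_{LX}$ and $L\eta_X$ are equal and
invertible. A space $X$ is \emph{$L$-local} if $\eta_X$ is invertible,
and the maps inverted by $L$ are the \emph{$L$-equivalences}.

Let $g:X\to Y$ be a map and $W$ a fibrant space. If
$$
g^*:\map_*(Y,W)\to\map_*(X,W)
$$
is a weak equivalence, we call $g$ a \emph{$W$-equivalence} and we call
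$W$ \emph{$g$-local}. Given a map $f$, an \emph{$f$-equivalence} is a
map which is a $W$-equivalence for all $f$-local $W$. Given a fibrant
space $Z$, a \emph{$Z$-local} space is one which is $g$-local for all
$Z$-equivalences $g$. Both kinds of equivalences are closed under
retracts and have the two-out-of-three property.

\begin{thm}[Bousfield \cite{bousfield_factorization}, Farjoun
\cite{farjoun}; see also {\cite[Chapter 4]{hirschhorn}}]
\label{thm_f}
For every map $f$ there is a localization $L_f$ whose equivalences are
the $f$-equivalences and whose fibrant local spaces are the $f$-local
spaces.
\end{thm}

We call a localization $T$ \emph{homotopical} if each $X\to TX$ is a
$W$-equivalence for all fibrant $T$-local $W$. Every $L_f$ is
homotopical.

\begin{defn}\label{def_at_Z}
A localization $L$ is a \emph{localization at} the fibrant space $Z$ if
\begin{itemize}
\item[(i)] the $L$-equivalences are exactly the $Z$-equivalences;
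\item[(ii)] the fibrant $L$-local spaces are exactly the $Z$-local
  spaces;
\item[(iii)] each $X\to LX$ is a $Z$-equivalence into a $Z$-local
  space;
\item[(iv)] $L$ is terminal among the homotopical localizations $T$ for
  which $Z$ is $T$-local, that is, $L$ inverts the $T$-equivalences for
  every such $T$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem_formal}
If the $f$-equivalences are exactly the $Z$-equivalences, then $L_f$ is
a localization at $Z$.
\end{lem}

\begin{proof}
A fibrant space is $f$-local if and only if it is $g$-local for all
$f$-equivalences $g$. Thus Theorem \ref{thm_f} gives (i) and (ii), and
these give (iii). For $T$ as in (iv), all maps $X\to TX$ are
$Z$-equivalences. By two-out-of-three, so are all $T$-equivalences.
\end{proof}

\begin{rem}
In \cite{prz} condition (iv) is treated as a consequence of (i)--(iii),
and the word ``homotopical'' does not appear in it. It has to be
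understood, since otherwise (iv) can contradict (i). Indeed,
$TX=K(H_2(X;\mathbb F_p),2)$ is the reflection of $Ho_*$ onto the spaces
$K(V,2)$ with $V$ an $\mathbb F_p$-vector space. It fixes
$Z=K(\mathbb F_p,2)$ and inverts $S^1\to *$, which is not a
$Z$-equivalence.
\end{rem}

\section{An extension criterion for equivalences}\label{sec_criterion}

In this section we record three familiar consequences of the fact that,
for a subspace $A\subseteq X$ and a fibrant $W$, the restriction
$\map_*(X,W)\to\map_*(A,W)$ is a Kan fibration
(see \cite[Chapter 9]{hirschhorn}).

\begin{lem}\label{lem_standard}
Let $W$ be fibrant and let $A\subseteq X$.
\begin{itemize}
\item[(a)] If $c:X\to W$ and $c|A\simeq a$, then $c$ is homotopic to an
  extension of $a$.
\item[(b)] The inclusion $A\subseteq X$ is a $W$-equivalence if and only
  if, for all $n\geq0$, every map
  $(A\wedge\Delta^n_+)\cup(X\wedge\partial\Delta^n_+)\to W$ extends
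  over $X\wedge\Delta^n_+$.
\item[(c)] The inclusions which are $W$-equivalences are closed under
  wedges, pushouts and transfinite compositions. Hence so are the
  inclusions which are $f$-equivalences, for any $f$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is path lifting. A Kan fibration is a weak equivalence exactly
when it has the right lifting property for all
$\partial\Delta^n\subseteq\Delta^n$, and (b) is the adjoint form of
this condition. The lifting property is preserved by products,
pullbacks and limits of transfinite towers, which gives (c).
\end{proof}

\section{Topologized objects and extensions}\label{sec_topologized}

In this section we prove the one property of compact objects that we
need. The definition is the one used in \cite[Section 4]{prz}.

\begin{defn}\label{def_compact}
A space $\overline Z$ is a \emph{compact object} of $Ho_*$ if the sets
$[X,\overline Z]$ are given compact topologies such that every map
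$X\to Y$ induces a continuous map $[Y,\overline Z]\to[X,\overline Z]$.
\end{defn}

By a \emph{homotopy retract} of $\overline Z$ we mean a retract in
$Ho_*$. No continuity is required of the maps involved.

\begin{lem}\label{lem_extension}
Let $Z$ be a fibrant homotopy retract of a compact object and let
$A\subseteq X$. If $a:A\to Z$ extends over $A\cup K$ for every finite
$K\subseteq X$, then $a$ extends over $X$.
\end{lem}

\begin{proof}
Suppose first that $Z$ is itself a compact object. Call a map
$b:B\to Z$, with $B\subseteq X$, \emph{good} if it extends over
$B\cup K$ for every finite $K\subseteq X$. Equivalently,
$b|(B\cap K)$ extends over $K$ for every such $K$. The union of a
nonempty chain of good maps is good, because the finite space $B\cap K$
lies in the domain of one of them. By Zorn's lemma $a$ has a maximal
good extension $b:B\to Z$.

Let $F\subseteq X$ be finite and put $C=B\cup F$. For finite
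$K\subseteq X$ consider the restriction maps
$$
[C\cup K,Z]\longrightarrow[C,Z]\longrightarrow[B,Z].
$$
Let $E_K\subseteq[C,Z]$ be the intersection of the image of the first
with the preimage of $[b]$ under the second. It is closed, since these
are continuous maps of compact Hausdorff spaces. It is nonempty, since
$b$ extends over $B\cup F\cup K$. As
$E_{K\cup K'}\subseteq E_K\cap E_{K'}$, compactness gives a class which
lies in every $E_K$. By Lemma \ref{lem_standard}(a) this class has a
representative $c:C\to Z$ extending $b$, and by the same lemma $c$ is
good. Maximality forces $F\subseteq B$. Since $F$ was arbitrary, $B=X$.

In general, choose a fibrant compact object $\overline Z$ and maps
$i:Z\to\overline Z$ and $p:\overline Z\to Z$ with
$pi\simeq\mathrm{id}$. By the first case $ia$ extends to a map
$e:X\to\overline Z$. Then $pe|A\simeq a$, so $a$ extends over $X$ by
Lemma \ref{lem_standard}(a).
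\end{proof}

\section{Localizations at a retract of a compact object}\label{sec_main}

In this section we prove the main theorem by building an arbitrary
$Z$-equivalence out of countable ones. The countable pieces are
supplied by the next lemma, which involves no homotopy theory.

\begin{lem}\label{lem_countable}
Let $A\subseteq X$. Every simplex of $X$ lies in a countable subspace
$Y$ with the following property: for each finite $K\subseteq X$ there
is a retraction $r:Y\cup K\to Y$ with $r(A\cap K)\subseteq A$.
\end{lem}

\begin{proof}
Let $F\subseteq X$ be finite. Say that finite subspaces
$K,K'\supseteq F$ of $X$ have the same \emph{type over $F$} if some
isomorphism $K\to K'$ is the identity on $F$ and takes $A\cap K$ onto
$A\cap K'$. There are only countably many types, because there are
countably many finite spaces up to isomorphism, and each has finitely
many subspaces and receives finitely many maps from $F$. Choose one
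subspace of each type and let $\widetilde F\supseteq F$ be their union.
It is countable.

Starting from a finite subspace $Y_0$ which contains the given simplex,
put
$$
Y_{m+1}=\bigcup_{F\subseteq Y_m\text{ finite}}\widetilde F,
\qquad\qquad Y=\bigcup_{m\geq0}Y_m.
$$
These spaces are countable and $Y_m\subseteq Y_{m+1}$. If
$K\subseteq X$ is finite, then $F=K\cap Y$ lies in some $Y_m$, so $K$
has the same type over $F$ as some $K'\subseteq\widetilde F\subseteq Y$.
The corresponding isomorphism $K\to K'$ agrees with the identity of $Y$
on $K\cap Y$, and together they define $r$.
\end{proof}

\begin{lem}\label{lem_restriction}
Let $Z$ be a fibrant homotopy retract of a compact object. If
$A\subseteq X$ is a $Z$-equivalence and $Y$ is as in Lemma
\ref{lem_countable}, then $A\cap Y\subseteq Y$ is a $Z$-equivalence.
\end{lem}

\begin{proof}
Fix $n\geq0$, and for a subspace $V\subseteq X$ write
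$$
P(V)=((A\cap V)\wedge\Delta^n_+)\cup(V\wedge\partial\Delta^n_+)
\subseteq X\wedge\Delta^n_+.
$$
By Lemma \ref{lem_standard}(b) we must extend a given map
$u:P(Y)\to Z$ over $Y\wedge\Delta^n_+$. Each finite subspace of $P(X)$
lies in $P(Y\cup K)$ for some finite $K\subseteq X$. The map $u$
extends over $P(Y\cup K)$, because $r\wedge\mathrm{id}$ retracts this
space onto $P(Y)$. So $u$ extends over $P(X)$ by Lemma
\ref{lem_extension}, and then over $X\wedge\Delta^n_+$ by Lemma
\ref{lem_standard}(b). Now restrict to $Y\wedge\Delta^n_+$.
\end{proof}

\begin{thm}\label{thm_main}
Let $Z$ be a homotopy retract of a compact object of $Ho_*$. Let $f$ be
the wedge of those inclusions of countable spaces which are
$Z$-equivalences, one from each isomorphism class. Then $L_f$ is a
localization at $Z$.
\end{thm}

\begin{proof}
We take $Z$ fibrant. It is $f$-local by Lemma \ref{lem_standard}(c), so
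every $f$-equivalence is a $Z$-equivalence. By Lemma \ref{lem_formal} it
remains to prove the converse. Using a mapping cylinder, we may assume
that the given $Z$-equivalence is an inclusion $A\subseteq X$.

We construct a strictly increasing transfinite chain of subspaces
$A_\alpha\subseteq X$ such that each $A\subseteq A_\alpha$ is an
$f$-equivalence. Put $A_0=A$ and take unions at limit ordinals, as
Lemma \ref{lem_standard}(c) permits. Suppose that $A_\alpha\neq X$.
Since $A\subseteq A_\alpha$ is a $Z$-equivalence, so is
$A_\alpha\subseteq X$. Apply Lemmas \ref{lem_countable} and
\ref{lem_restriction} to the latter inclusion and a simplex outside
$A_\alpha$. We obtain a countable $Y\not\subseteq A_\alpha$ such that
$A_\alpha\cap Y\subseteq Y$ is isomorphic to a wedge summand of $f$.
Being a retract of $f$, this map is an $f$-equivalence. So is its
pushout $A_\alpha\subseteq A_\alpha\cup Y$, and we put
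$A_{\alpha+1}=A_\alpha\cup Y$. The simplices of $X$ form a set, so the
chain reaches $X$.
\end{proof}

The topologies were used only once, to intersect the sets $E_K$ in
Lemma \ref{lem_extension}. The theorem therefore holds for every
fibrant $Z$ which has the extension property of that lemma.

\begin{rem}
In \cite{prz} compactness is transferred to the homotopy category of
maps along the functor from that category to the category of maps in
$Ho_*$, which is said to be an equivalence. This functor is not
faithful: the morphisms from $S^n\to *$ to $*\to W$ form
$\pi_{n+1}W$ in its source and a single point in its target. The proof
above needs no such transfer, since it uses only the topologies
provided by Definition \ref{def_compact}.
\end{rem}

\section{Applications and Examples}\label{sec_applications}

Compact objects include Sullivan's profinite completions, fibrant
simplicial compact spaces, and function complexes with such targets;
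see \cite[Sections 5 and 6]{prz}. Although the compact objects have a
proper class of homotopy types, the explicit form of $f$ shows that
they give only a set of localizations.

\begin{cor}\label{cor_count}
Up to natural isomorphism there are at most $2^{2^{\aleph_0}}$
localizations at homotopy retracts of compact objects.
\end{cor}

\begin{proof}
There are at most $2^{\aleph_0}$ isomorphism classes of inclusions of
countable spaces. By Theorem \ref{thm_main} each of these localizations
is determined by a set of such classes.
\end{proof}

We also recover the cohomological localizations of
\cite[Section 6]{prz}, now with countable generators.

\begin{cor}\label{cor_cohomology}
Suppose that the spaces $\underline h_n$ of an $\Omega$-spectrum are
homotopy retracts of compact objects, and let $h^*$ be the associated
reduced cohomology theory. Then the $h^*$-localization exists and is
$L_f$ for a wedge $f$ of maps between countable spaces.
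\end{cor}

\begin{proof}
Take the $\underline h_n$ fibrant. By Tychonoff's theorem
$Z=\prod_n\underline h_n$ is a homotopy retract of a compact object.
The complex $\map_*(X,\underline h_n)$ is a loop space, naturally in
$X$, and its $q$-th homotopy group is $h^{n-q}(X)$. Hence the
$Z$-equivalences are the $h^*$-isomorphisms, and Theorem
\ref{thm_main} applies.
\end{proof}

\begin{example}
Let $E_*$ be the reduced homology theory of a spectrum. The cohomology
theory $h^n(X)=\Hom(E_n(X),\mathbb R/\mathbb Z)$ is representable by
Brown's theorem and inverts the same maps as $E_*$. The topology of
pointwise convergence makes its representing spaces compact objects.
Thus Corollary \ref{cor_cohomology} includes Bousfield's homological
localizations \cite{bousfield_homology}. For these, Corollary
\ref{cor_count} is a version for spaces of Ohkawa's theorem
\cite{ohkawa} that Bousfield classes form a set, with the bound given
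by Dwyer and Palmieri \cite{dp}. Other extensions of Ohkawa's theorem
can be found in \cite{cgr}.
\end{example}

\end{document}
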